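# Many versus One: the Threshold for a Unique Stable Coalition Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Galam's model of two competing coalitions is studied for $n$ actors with Gaussian bilateral propensities, a bloc coupling $J$ and an outside pressure $b$. When the pressure is strong and dominates the bloc coupling, the number of stable configurations is shown to be governed by the single parameter $h=(b+Jn)/\sqrt n$. The stable configuration is unique with high probability if and only if $h^2-\log n\to+\infty$. Below this threshold, the logarithm of the number of stable configurations of a typical sample is of order $ne^{-h^2}$. The limit law in the critical window is obtained. Fragmentation is found to end well before unanimity is reached. A bloc can halve the pressure needed for uniqueness, but cannot do better.

## 1. Introduction

In the spin glass description of alliances [1, 2], a distribution of actors between two coalitions is stable when nobody gains by changing sides alone. If only one such distribution exists, every sequence of profitable moves ends there. If many exist, the outcome depends on history.

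Galam [1] argued that two world blocs give the first situation, and that a single leader allows the second unless its pressure is strong. He did not locate the boundary between them. In this paper the boundary is determined for random propensities.

The paper is organized as follows. Section 2 reviews the model and later work. Section 3 maps it onto a spin glass in a strong field, and Section 4 states the results. Uniqueness and the critical window are treated in Section 5, and fragmentation in Section 6. Section 7 returns to Galam's two scenarios. The last section lists what remains open.

## 2. The Galam model

Actor $i$ chooses a coalition $\eta_i=\pm1$. The energy is

$$H=-\sum_{i<j}(G_{ij}+\epsilon_i\epsilon_jJ_{ij})\eta_i\eta_j-\sum_i\beta_ib_i\eta_i .\tag{1}$$

Here $G_{ij}$ is a bilateral propensity, $\epsilon_i$ is the natural bloc of actor $i$, $J_{ij}$ is the benefit of bloc exchanges, and $\beta_ib_i$ is an outside pressure. A factor $1/2$ on the pair sum in [1] has been dropped, which amounts to rescaling $b_i$. Actors flip one at a time while this lowers $H$. Three conclusions are drawn in [1].

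**(a)** With two blocs, $\beta_i=\epsilon_i$ and $|G_{ij}|<J_{ij}$, there is a unique minimum $\eta=\epsilon$.

**(b)** With one leader and weak pressure, unaffiliated actors face many minima.

**(c)** This fragmentation is lifted only by a pressure that brings everyone into the leader's coalition.

Statement (a) is derived for $G=0$ and concerns the global minimum. Statements (b) and (c) are qualitative. Vinogradova and Galam [3] later gave a sign condition on cycles for the stability of far-sighted actors.

The closest quantitative work concerns metastable states of the Sherrington–Kirkpatrick model. Their mean number in zero field was computed in [4, 5], and rigorously in [6]. In a fixed field $h$ it is $e^{nA(h)+o(n)}$, with $A(h)\sim e^{-h^2}/\pi$ for large $h$ [7, 8]. McKenna and Wu [9] recently proved a variational formula for $A(h)$ and its positivity at every finite field. Thus no finite threshold appears in the mean, in contrast with spherical models [10].

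These formulas suggest the scale $h^2\approx\log n$. However, they hold at fixed $h$, and a large mean does not imply that a typical sample has even two stable states. For typical samples there is a replica computation in a field [11], and there are theorems on states with a stability margin in zero field [12, 13]. I know of no earlier proof of a uniqueness threshold, of its critical law, or of the typical count in a diverging field.

## 3. The model is a spin glass in a strong field

Let the $G_{ij}$ be independent standard Gaussians, with $J_{ij}=J\ge0$, $b_i=b\ge0$ and $\beta_i=\epsilon_i=\pm1$. The change of variables $\sigma_i=\epsilon_i\eta_i$ preserves the law of the propensities and gives

$$H(\sigma)=-\sum_{i<j}(G_{ij}+J)\sigma_i\sigma_j-b\sum_i\sigma_i .\tag{2}$$

The unique leader scenario is the case $J=0$. An actor with $\sigma_i=-1$ is called a *dissident*. Flipping actor $i$ costs $2X_i$, where

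$$X_i(\sigma)=\sigma_i\Big[b+\sum_{j\ne i}(G_{ij}+J)\sigma_j\Big].\tag{3}$$

Ties have probability zero, so $\sigma$ is *stable* when all $X_i>0$. Let $N\ge1$ be the number of stable configurations.

Write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, and set

$$h=\frac{b+Jn}{\sqrt n},\qquad \theta=\varphi(h),\qquad \rho=\sqrt n\,\theta,\qquad\text{so that}\quad \rho^2=\frac{ne^{-h^2}}{2\pi}.\tag{4}$$

The parameters may depend on $n$. The main assumption is

$$h\to\infty,\qquad Jn\le\alpha b\quad\text{for a fixed }\alpha<1.\tag{5}$$

It implies $J\le h/\sqrt n$ and $J\rho\le h\theta\to0$.

Below, "whp" means with probability tending to one, and $c,C$ are positive constants. A GOE matrix is symmetric with independent centered Gaussian entries, of variance $1$ off the diagonal and $2$ on it. Two standard facts are used. A $K\times K$ GOE matrix has norm above $3\sqrt K$ with probability at most $2e^{-cK}$. An $A$-Lipschitz function of independent standard Gaussians deviates from its mean by $t$, in a given direction, with probability at most $e^{-t^2/2A^2}$.

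## 4. The three regimes

The critical law involves an infinite system. Let $(x_i)$ be a Poisson process of intensity $2\rho_0$ on $(0,\infty)$. Let $g_{il}=g_{li}$ be independent standard Gaussians, with $g_{ii}=0$. Define $N^*$ as the number of finite sets $T$, the empty set included, such that

$$T=\Big\{i:\ 2\sum_{l\in T}g_{il}>x_i\Big\}.\tag{6}$$

**Theorem 1.** *Assume (5).*

*(i) Stability. If $\rho\to0$, then $N=1$ whp.*

*(ii) Critical window. If $\rho\to\rho_0\in(0,\infty)$, then $N$ converges in law, with*

$$\mathbb P(N=m)\to e^{2\rho_0^2}\,\frac{\mathbb P(N^*=m)}{m}.\tag{7}$$

*The limit has mean $e^{2\rho_0^2}$, and its mass at $1$ lies strictly between $0$ and $1$.*

*(iii) Fragmentation. If $\rho\to\infty$, then for every $\delta>0$, whp*

$$0.6\,\rho^2\le\log N\le(2+\delta)\rho^2.\tag{8}$$

*(iv) Dissidents. If $\rho$ is bounded and $n\Phi(-h)\to\infty$, then whp every stable configuration has $(1+o(1))n\Phi(-h)$ dissidents.*

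In particular, under (5), uniqueness holds whp if and only if $h^2-\log n\to+\infty$. The second result covers a dominant bloc coupling.

**Theorem 2.** *If $b\le\alpha Jn$ for a fixed $\alpha<1$, and $J\sqrt n\to\infty$, then $N\ge2$ whp.*

The proofs occupy the next two sections.

## 5. Counting stable configurations

### 5.1 Uniqueness

Fix $\sigma$ with $k$ dissidents. Put $g_{ij}=\sigma_i\sigma_jG_{ij}$ and $u_i=\sum_{j\neq i}g_{ij}$. As in [9], write $u_i=sz_i+w$, where $s=\sqrt{n-2}$ and $w,z_1,\dots,z_n$ are independent standard Gaussians. With $b_k=b+J(n-2k)$ and $w'=w-J$, we have $X_i=\sigma_ib_k+sz_i+w'$. Therefore

$$\mathbb EN=\sum_k\binom nk\mathbb E_w\big[P_+^{\,n-k}P_-^{\,k}\big],\qquad P_\pm=\Phi\Big(\frac{w'\pm b_k}{s}\Big).\tag{9}$$

*Many dissidents.* Let $\kappa=(1-\alpha)/2$ and $k_1=ne^{-\kappa^2h^2/6}$. By (5), $b_k\ge\kappa h\sqrt n$. The event $|w|>2\sqrt n$ contributes at most $2^{n+1}e^{-2n}$ to (9). Outside it, $P_-\le e^{-\kappa^2h^2/3}$, so the terms $k>k_1$ contribute at most $\sum_{k\ge1}(e^{1-\kappa^2h^2/6})^k=o(1)$.

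Hence the number $N'$ of stable configurations with $k\le k_1$ satisfies $\mathbb E(N-N')\to0$. If $k_1<1$, then $\rho\to0$ and $N=1$ whp. We may thus assume $h=O(\sqrt{\log n})$. Then $b_k/s=h+o(h^{-2})$ for $k\le k_1$.

Setting $D_k=P_++P_--1$ and $p_k=P_-/(P_++P_-)$ gives

$$\mathbb EN'=\mathbb E_w\sum_{k\le k_1}(1+D_k)^n\,\mathbb P(\mathrm{Bin}(n,p_k)=k).\tag{10}$$

*The common mode.* For $\sqrt n/h^2<|w|\le2\sqrt n$ we have $nD_k\le4|w'|\sqrt n\,\varphi(h-3)\le w^2/4$. This range contributes $o(1)$. For $|w|\le\sqrt n/h^2$, uniformly in $k\le k_1$,

$$nD_k=(2+o(1))\rho w',\qquad p_k=(1+o(1))\Phi(-h),\qquad 0\le n(p_{k+1}-p_k)\le CJ\rho=o(1).\tag{11}$$

*The binomial sum.* Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put $F(k)=\#\{i:U_i\le p_k\}$. The sum of the binomial probabilities in (10) is the mean number of fixed points of the nondecreasing map $F$ on $[0,k_1]$.

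Since $n\Phi(-h)=o(k_1)$, whp some $k\le k_1$ has $F(k)\le k$. The first such $k$ is a fixed point. Given it, $k+m$ is a fixed point with probability at most $(o(1)m)^m/m!$, by (11). The number of fixed points therefore tends to $1$ in $L^1$.

It follows that

$$\mathbb EN\to e^{2\rho_0^2}\ \text{ if }\rho\to\rho_0<\infty,\qquad \mathbb EN\le e^{(2+o(1))\rho^2}\ \text{ if }\rho\to\infty.\tag{12}$$

As $N\ge1$, this proves (i). Markov's inequality gives the upper bound in (iii).

All fixed points lie between $F(0)$ and $F(\lfloor k_1\rfloor)$. Under the hypotheses of (iv), both are $(1+o(1))n\Phi(-h)$ whp. The other values of $k$ then contribute $o(1)$ to (10), which proves (iv).

### 5.2 The critical window

Let $\rho\to\rho_0\in(0,\infty)$, so that $k_1\le n^{1-c}$. We use size biasing. Let $\mathbb Q$ be the law on pairs $(\sigma,G)$ that gives each configuration counted by $N'$ the weight $\mathbb P(dG)/\mathbb EN'$. Then

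$$\mathbb P(N'=m)=\mathbb EN'\cdot\mathbb Q(N'=m)/m.\tag{13}$$

It suffices to show that $N'$ converges in law to $N^*$ under $\mathbb Q$.

By Section 5.1, under $\mathbb Q$ the variable $w$ is tight and $k=(1+o(1))n\Phi(-h)$ whp. Given such $\sigma$ and $w$, the $X_i$ are independent Gaussians conditioned to be positive. The sum of their densities at $x>0$ is

$$\frac{n-k}{sP_+}\,\varphi\Big(\frac{b_k+w'-x}{s}\Big)+\frac{k}{sP_-}\,\varphi\Big(\frac{b_k-w'+x}{s}\Big).\tag{14}$$

This tends to $2\rho_0$ locally uniformly and is at most $Ce^{2hx/s}$. Each individual density tends to zero. So $\{X_i\}$ converges to the Poisson process $(x_i)$.

Stability of $\sigma$ depends only on the row sums $u$. Given them, $g_{il}=\tilde g_{il}+a_i+a_l$, where the $\tilde g_{il}$ are fresh standard Gaussians with row sums $\tilde u_i$, and

$$(n-2)a_i+\sum_la_l=u_i-\tilde u_i .$$

Whp all $|u_i|$ and $|\tilde u_i|$ are at most $C\sqrt{n\log n}$. Thus $\sigma_i\sigma_l(G_{il}+J)=\tilde g_{il}+e_{il}$ with $\max|e_{il}|\le C\sqrt{(\log n)/n}$.

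Flipping a set $T$ gives a stable configuration exactly when (6) holds with $X_i$ and $\tilde g+e$ in place of $x_i$ and $g$. Only sizes $j=|T|\le2k_1$ matter. Summing the inequalities over $i\in T$ gives

$$\sum_{i\in T}X_i<4\sum_{i<l\in T}\tilde g_{il}+j^{3/2}.$$

By Chernoff's bound with parameter $j^{-1/2}$, the mean number of such sets of size $j$ is at most

$$\frac{e^{5j}}{j!}\Big(\sum_i\mathbb Ee^{-X_i/\sqrt j}\Big)^j\le\Big(\frac C{\sqrt j}\Big)^j.\tag{15}$$

This is summable. For fixed $j$, the contribution of sets containing some $X_i>R$ vanishes as $R\to\infty$. So, up to an arbitrarily small probability, every stable $T$ consists of at most $R$ points below $R$.

By (14) and Gaussian tails, the mean number of points above $R'$ destabilized by any such set vanishes as $R'\to\infty$. The same estimates hold in the infinite system, so $N^*$ is almost surely finite. On $(0,R']$ the points and couplings converge, and the limit has no ties. This proves (7).

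By (12) the laws of $N$ are tight, and (7) shows that their limit has mean $e^{2\rho_0^2}>1$. Its mass at $1$ is therefore below $1$. Finally, conditionally on having no Poisson point in $(0,R]$, the analogue of (15) makes the mean number of nonempty solutions of (6) less than $1$ for large $R$. Hence $\mathbb P(N^*=1)>0$, and (ii) is proved. ∎

### 5.3 A dominant bloc

Let $m=\sum_i\sigma_i$. By the norm bound, whp and uniformly in $\sigma$,

$$H=-\tfrac J2(m+b/J)^2+\text{const}+O(n^{3/2}).$$

The two configurations $m=\pm n$ have $|m+b/J|\ge(1-\alpha)n$. Since $Jn^2\gg n^{3/2}$, both have lower energy than every configuration with $|m+b/J|\le2$. Minimize $H$ separately on $m\ge-b/J$ and on $m<-b/J$. Neither minimizer can leave its region by one flip, so both are stable. This proves Theorem 2. ∎

## 6. Fragmentation

It remains to prove the lower bound in (8), so let $\rho\to\infty$. All but $O(\rho^2)$ actors will be frozen. The remaining core has many nearly stable configurations, and each is surrounded by an energy barrier.

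A large constant $L$ is fixed throughout. The constants $c,C$ do not depend on it.

### 6.1 The core

**Lemma 1.** *Let $r\to\infty$ and $K=2Lr$, where $L$ may vary but tends to a sufficiently large constant. Let $W$ be a $K\times K$ GOE matrix. Let the $v_i$ be uniform on $[-L,L]$, independent of each other and of $W$. Fix numbers $|t_i|\le L/4$, and put*

$$x_i(\sigma)=\sigma_i\big[v_i+t_i+r^{-1/2}(W\sigma)_i\big].$$

*Whp, uniformly in $t$, at least $e^{0.62r}$ configurations have $x_i\ge1/20$ for all but $r/L$ indices.*

*Proof.* We combine a weighted second moment with concentration. This strategy is due to Frieze [14], and concentration is used in a similar way in zero field in [12, 13]. Write $\delta_L$ for positive quantities bounded by $Ce^{-cL}$.

Let $\zeta$ equal $0.1$ with probability $\omega$ and $3.9$ otherwise. Put $f_\omega(x)=\mathbb P(\zeta\le x)$. Let $n(\sigma)$ count the indices with $0.1\le x_i<3.9$, and define

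$$Z=\sum_\sigma\mathbf 1\{n(\sigma)\ge(3.8-e^{-L/100})r\}\prod_if_{1/2}(x_i(\sigma)).\tag{16}$$

Each nonzero term equals $2^{-n(\sigma)}$ and has all $x_i\ge0.1$.

The law of $(\sigma_i\sigma_jW_{ij})$ does not depend on $\sigma$. Summing over $\sigma_i$ thus amounts to taking twice an expectation over a fair sign. This produces variables

$$\Xi_i=\pm(v_i+t_i)+\text{a centered Gaussian of variance at most }2L.$$

Their densities are even, at most $1/2L$ everywhere, and at least $(1-2e^{-L/64})/2L$ on $[-L/2,L/2]$. Consequently, for every real $y$,

$$2\mathbb P(\Xi_i\ge y)\le1-\frac yL+\frac{(y-L/2)_+}L+\delta_L.\tag{17}$$

*First moment.* We have $x_i=\Xi_i+w$, with a common Gaussian $w$ of variance $1/r$. Since $f_{1/2}(2+y)+f_{1/2}(2-y)=1$ almost everywhere, each factor $2\mathbb Ef_{1/2}(\Xi_i+w)$ lies in $[1,1+1/r]$ when $w\in[2,2+1/r]$. Under the normalized weights the sites are independent, and the constraint in (16) holds whp by the density bound. Therefore

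$$\mathbb EZ\ge e^{-2r-o(r)}.\tag{18}$$

*Second moment.* Consider pairs $\sigma,\sigma'$ that differ on a set $T$ of size $k$ and agree on its complement $S$. Put $s=2\sqrt{k/r}$. For $\omega\ge1/2$, the constraint in (16) allows us to replace $f_{1/2}$ by $f_\omega$ in both configurations, at the cost of a factor $(2\omega)^{-7.6r}e^{\delta_Lr}$.

Below, $z$ is a standard Gaussian and $\zeta'$ is an independent copy of $\zeta$. The blocks $S\times S$ and $T\times T$ carry independent common modes $w_S$ and $w_T$, each of variance $1/r$.

For $i\in T$, the sum $x_i+x_i'=sz_i+2w_T$ involves only the block $T\times T$. Sum over $\sigma_i$ and integrate over $v_i$ first. Each such site then contributes at most

$$D=L^{-1}\,\mathbb E(sz+2w_T-\zeta-\zeta')_+ .$$

For $i\in S$, the two values are $\Xi_i+w_S\pm sz_i/2$, with independent $z_i$. Such a site contributes $2\mathbb P(\Xi_i+w_S\ge\max(\zeta-sz/2,\zeta'+sz/2))$, which increases with $w_S$. By (17) and $s\le2\sqrt{2L}$, this is at most

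$$A=1+L^{-1}\big[(w_S)_+-\mathbb E\zeta-\tfrac12\mathbb E|\zeta-\zeta'-sz|\big]+\delta_L .$$

For any $\nu>0$,

$$\binom KkA^{K-k}D^k\le\nu^{-k}(A+\nu D)^K\le\nu^{-k}e^{K(A-1+\nu D)}.$$

Use $\mathbb Ee^{2r(w_S)_+}\le2e^{2r}$ and put $y=2w_T$. These pairs contribute at most $C\sqrt r\,e^{\delta_Lr}\int e^{r\Psi(y)}dy$ to $\mathbb EZ^2$, where

$$\Psi=-7.6\log(2\omega)+2-2\mathbb E\zeta-\mathbb E|\zeta-\zeta'-sz|-\frac{s^2}4\log\nu+2\nu\,\mathbb E(sz+y-\zeta-\zeta')_+-\frac{y^2}8.\tag{19}$$

We show that $\omega$ and $\nu$ can be chosen so that $\Psi\le-4$ for all $y$.

*Case $s\ge1.9$.* Take $\omega=1/2$ and $\nu=1$. Then $\zeta+\zeta'-4$ has the law of $\zeta-\zeta'$. With $Q=sz+\zeta-\zeta'$ and $u=y-4$,

$$\Psi=-4+\mathbb E|Q+u|-\mathbb E|Q|-u^2/8 .$$

The function $\mathbb E|Q+u|$ is even in $u$, and its second derivative is twice the density of $Q$. The characteristic function of $Q$ is $e^{-s^2t^2/2}\cos^2(1.9t)$, which is nonnegative and decreasing in $s$. So the second derivative is largest at $u=0$ and $s=1.9$. There it equals $(\varphi(0)+\varphi(2))/1.9<0.239<1/4$. Hence $\Psi\le-4$.

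*Case $s<1.9$.* Take $\omega=2/3$ and $\nu=1/2$. Then $\mathbb E\zeta=41/30$, and

$$\mathbb E|\zeta-\zeta'-sz|\ge\tfrac49(3.8)+\tfrac59\sqrt{2/\pi}\,s.$$

The first five terms of (19) sum to at most $-4.608-0.443s+0.174s^2$.

The variable $\zeta+\zeta'$ takes the values $0.2,\ 4,\ 7.8$ with probabilities $\frac49,\frac49,\frac19$. Maximizing over each linear piece gives

$$\mathbb E(y-\zeta-\zeta')_+-y^2/8\le\tfrac{32}{81}-\tfrac4{45}<0.307 .$$

Next, $\mathbb E(sz+t)_+=t_++s\psi(|t|/s)$, where $\psi(t)=\varphi(t)-t\Phi(-t)$ is decreasing, $\psi(0)<0.399$ and $\psi(1)<0.084$. At most one of the three values is at distance less than $1.9$ from $y$. The Gaussian smoothing thus adds at most $(\frac49\cdot0.399+\frac59\cdot0.084)s\le0.224s$. Altogether,

$$\Psi\le-4.30-0.21s+0.18s^2<-4\qquad(0\le s\le1.9).$$

In both cases $\Psi$ decreases quadratically for large $|y|$. Summing over $k$ gives $\mathbb EZ^2\le e^{(-4+\delta_L)r}$. By (18) and the Paley–Zygmund inequality, $Z\ge\mathbb EZ/2$ with probability at least $e^{-\delta_Lr}$. Since $3.8\log2-2>0.63$, on this event more than $e^{0.62r}$ configurations have all $x_i\ge0.1$.

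*Concentration.* Let $F$ be the $\lceil e^{0.62r}\rceil$-th smallest value of $\|(0.1-x(\sigma))_+\|_2$ over all $\sigma$. Write $v_i=L(2\Phi(\gamma_i)-1)$ with $\gamma_i$ standard Gaussian. Then $F$ is a $2L$-Lipschitz function of standard Gaussians, and $\mathbb P(F=0)\ge e^{-\delta_Lr}$. Gaussian concentration gives $F^2\le CL^2\delta_Lr$ whp. Each of the corresponding configurations has at most $400F^2\le r/L$ indices with $x_i<1/20$. ∎

### 6.2 Freezing the other actors

Complete $G$ by an independent diagonal into a GOE matrix $W$. Put $M=W+J\mathbf 1\mathbf 1^T$. Up to a constant, $H=-\frac12\sigma^TM\sigma-b\mathbf 1\cdot\sigma$. The local fields are $Y(\sigma)=b\mathbf 1+M\sigma$.

We condition on $W\mathbf 1$, as in Bolthausen's iterative method [15]. This gives

$$W=\tilde W+a\mathbf 1^T+\mathbf 1a^T,\qquad a=\frac{W\mathbf 1-\tilde W\mathbf 1}n-\frac{\mathbf 1\cdot(W\mathbf 1-\tilde W\mathbf 1)}{2n^2}\,\mathbf 1,\tag{20}$$

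where $\tilde W$ is a GOE matrix independent of $W\mathbf 1$. Whp $\|a\|_2\le2$. Also $Y^0_i:=Y_i(\mathbf 1)=\sqrt n(h+z_i)+w$, with independent standard Gaussians $z_i,w$. Fix $w$, which may be taken bounded.

Define the widths $\Lambda_l=2^{q-l}L\rho$ for $1\le l\le q$, choosing $q$ so that $\sqrt n/h^2\le\Lambda_1<2\sqrt n/h^2$. Put $\Lambda_0=\Lambda_1$ and $\ell_l=\Lambda_l/\rho$. Note that $\ell_1\asymp1/(\theta h^2)$ exceeds every power of $h$.

On $[-2\Lambda_1,2\Lambda_1]$ the density of $Y_i^0$ is $(1+o(1))\rho/n$. So there is an increasing map $\Gamma$ of $\mathbb R$, with $\Gamma(0)=0$ and slope $1+o(1)$ everywhere, such that $V_i^0=\Gamma^{-1}(Y_i^0)$ has density exactly $\rho/n$ on $[-\Lambda_1,\Lambda_1]$.

*Round zero.* Let $S_0$ be the set of all actors and $S_1=\{i:|V_i^0|\le\Lambda_1\}$. Freeze each actor of the layer $I_0=S_0\setminus S_1$ at the sign of $Y_i^0$. Let $I_-$ be the set frozen at $-1$. Whp $|I_-|\asymp\rho\sqrt n/h$ and $|S_1|\asymp\rho\sqrt n/h^2$.

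For any $\sigma$ with these frozen signs, $\sigma-\mathbf 1$ equals $-2$ on $I_-$ and is otherwise supported on $S_1$. Substituting (20) gives

$$Y(\sigma)=Y^0+\tilde W(\sigma-\mathbf 1)+c_0\mathbf 1+e(\sigma),\qquad c_0=2\Big(\frac h{\sqrt n}-J\Big)|I_-|-\frac2n\sum_{j\in I_-}(W\mathbf 1)_j .\tag{21}$$

The scalar $c_0$ is determined by $Y^0$ on $I_0$. It is of order $\rho$ in probability, so $|c_0|\le h\rho$ whp. Whp, uniformly in $\sigma$,

$$|e_i(\sigma)|\le C(\theta/h)\big(|Y_i^0|+|(\tilde W\mathbf 1)_i|\big)+o(\rho).\tag{22}$$

Indeed, $(W\mathbf 1)_i=Y_i^0-h\sqrt n$ and $|\mathbf 1\cdot(\sigma-\mathbf 1)|\le Cn\theta/h$. The remaining terms are bounded by multiples of

$$\frac{h|S_1|}{\sqrt n},\qquad \sum_{j\in S_1}|a_j|,\qquad \frac1n\sum_{j\in I_-}|(\tilde W\mathbf 1)_j|,\qquad \frac{|I_-|}{n},$$

with tight coefficients. Each is $O(\rho/h)$ in probability. On $S_1$, the term $(\theta/h)|Y^0_i|$ is also $o(\rho)$.

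*Rounds $l=1,\dots,q-1$.* Let $\sigma^l$ be the vector of signs frozen before round $l$, with zeros on $S_l$. Put

$$c^0=0,\qquad c^l=c_0\mathbf 1+\tilde W(\sigma^l-\mathbf 1),\qquad t_i^l=\Gamma^{-1}(-c_i^{l-1})-\Gamma^{-1}(-c_i^l).$$

For $i\in S_l$, let $V_i^l$ be $V_i^{l-1}+t_i^l$ reduced modulo $2\Lambda_l$ into $[-\Lambda_l,\Lambda_l)$. Let

$$S_{l+1}=\{i\in S_l:|V_i^l|\le\Lambda_{l+1}\}.$$

Freeze each actor of $I_l=S_l\setminus S_{l+1}$ at the sign of $V_i^{l-1}+t_i^l$. The last set $S_q$ is the *core*.

If actor $i$ underwent no reduction before round $l$, the shifts telescope:

$$Y_i^0+c_i^l=(1+o(1))(V_i^{l-1}+t_i^l).\tag{23}$$

The reduction is there to keep the selection independent of the couplings. Condition on $\tilde W$, on $S_1,\dots,S_l$, and on the values $V_i^m$ for $i\in I_m$, $m<l$. By induction, the $V_i^{l-1}$ with $i\in S_l$ are independent and uniform on $[-\Lambda_l,\Lambda_l]$, while $t^l$ is determined. A rotation preserves this law. Hence the data

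$$\mathcal D=\big(\text{the layers};\ V^l\text{ on }I_l\text{ for }l<q;\ V^{q-1}\text{ on }S_q\big)$$

are independent of $\tilde W$. Whp $|S_l|=(2+o(1))\ell_l\rho^2$ for all $l\ge1$, and $|S_l|\le\ell_l^3\rho^2$ for all $l\ge0$.

Each frozen sign depends only on the data of frozen actors and on their rows of $\tilde W$. On the core put $t^*=\tilde W(\sigma^q-\sigma^{q-1})$, replacing by $0$ any entry larger than $\Lambda_q/4$ in modulus. Given the layers, $t^*$ is independent of the core block $\tilde W_{\rm c}$ and of the uniform values $V^{q-1}$ on the core.

Apply Lemma 1 with unit $\sqrt r=|S_q|/2\Lambda_q=(1+o(1))\rho$. Whp at least $e^{0.61\rho^2}$ core configurations satisfy

$$\sigma_i\big[V_i^{q-1}+t_i^*+(\tilde W_{\rm c}\sigma)_i\big]\ge\rho/21\tag{24}$$

at all but $2\rho^2/L$ core sites. Completed by the frozen signs, these are called *candidates*.

### 6.3 Candidates are nearly stable

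Set $\lambda_i=\Lambda_l/4$ on $I_l$, and $\lambda_i=\rho/40$ on the core.

**Lemma 2.** *With probability at least $1-\varepsilon_L-o(1)$, where $\varepsilon_L\to0$ as $L\to\infty$, every candidate satisfies $\sigma_iY_i(\sigma)\ge\lambda_i$ outside a set*

$$B=\bigcup_{l=0}^qB_l,\qquad B_l\subset S_l,\qquad |B_l|\le C\ell_l^{-1/3}\rho^2 .\tag{25}$$

*Proof.* Let $\xi_i$ be the sign of $V_i^l$ on $I_l$, and of $V_i^{q-1}$ on the core. The vector $\xi$ is independent of $\tilde W$. Write $\sigma=\xi+\Delta$.

*Step 1: $\Delta$ is sparse.* Whp the block of $\tilde W$ on $S_l$ has norm at most $3\sqrt{|S_l|}$ for every $l\ge1$. For $l\ge2$ this gives $\sum_{S_l}(t_i^l)^2\le C\ell_l^2\rho^4$. For $l=1$, the coordinates of $\tilde W(\sigma^1-\mathbf 1)$ are Gaussian with variance at most $Ch\ell_1\rho^2$. So whp $\sum_{S_l}(t_i^l)^2\le C\ell_l^{2.1}\rho^4$ in all cases.

On $I_l$, the signs $\sigma_i$ and $\xi_i$ differ only if a reduction occurs in round $l$. This requires

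$$|t_i^l|>\ell_l^{3/4}\rho\qquad\text{or}\qquad|V_i^l|\ge\Lambda_l-\ell_l^{3/4}\rho .$$

Whp at most $C\ell_l^{3/4}\rho^2$ actors meet either condition.

On the core, (24) and $\sigma_i\neq\xi_i$ force $|V_i^{q-1}|\le|t_i^*|+|(\tilde W_{\rm c}\sigma)_i|$. The right side has squared norm at most $CL^2\rho^4$, so the same count applies. Summing over layers, $\Delta$ has at most $C\ell_l^{3/4}\rho^2$ nonzero entries in $S_l$, for every $l\ge0$.

*Step 2: sparse vectors have little effect.* Whp the following holds for every $l\ge0$ and every $\Delta'\in\{0,\pm2\}^{S_l}$ with at most $C\ell_l^{3/4}\rho^2$ nonzero entries: $|(\tilde W\Delta')_i|\le\Lambda_l/200$ at all but $\ell_l^{-1/3}\rho^2$ sites of $S_l$.

Otherwise some $v\in\{0,\pm1\}^{S_l}$ with $m=\lceil\ell_l^{-1/3}\rho^2\rceil$ nonzero entries has $v^T\tilde W\Delta'>m\Lambda_l/200$. The variance of the left side is at most $Cm\ell_l^{3/4}\rho^2$. So each pair $(v,\Delta')$ has probability at most $\exp(-c\ell_l^{11/12}\rho^2)$. There are only $\exp(C\ell_l^{3/4}\rho^2\log\ell_l)$ pairs, and the union bound is summable over $l$.

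*Step 3: the independent part.* Given $\mathcal D$, consider on $S_l$ the vectors

- $\tilde W(\xi-\mathbf 1)$, for $l=0$;
- $\tilde W(\sigma^1-\mathbf 1)$, for $l=1$;
- $\tilde W(\xi\mathbf 1_{S_l})$, for $l\ge1$;
- $\tilde W(\xi\mathbf 1_{I_{l-1}})$, for $l\ge2$.

Their coordinates are centered Gaussians of variance at most $C\ell_l^{3/2}\rho^2$. Each exceeds $\Lambda_l/200$ in modulus with probability at most $2e^{-c\sqrt{\ell_l}}$.

The Gaussian term in (22) has standard deviation $O(\rho/h)$. It obeys the same tail bound at level $\Lambda_l/400$, and it exceeds $\rho/400$ with probability $o(1)$. We use the latter level on the core.

By Markov's inequality, all these exceptions number at most $C\ell_l^{-1/3}\rho^2$ in each $S_l$, except with probability $C\sum_l\ell_l^4e^{-c\sqrt{\ell_l}}+o(1)$.

*Step 4: conclusion.* Let $B$ collect the exceptions to (24), to Step 3, and to Step 2 applied to the restrictions of $\Delta$ to the sets $S_l$ and $I_l$. Take $i\notin B$. Then $|t_i^l|\le\Lambda_l/4$ at every round in which $i$ takes part.

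A reduction with such a shift gives $|V_i^l|\ge3\Lambda_l/4$ and so freezes $i$ at once. Hence (23) applies. There are three cases.

- If $i\in I_l$ with $l\ge1$, then $\sigma_i(Y_i^0+c_i^l)\ge(\frac12-o(1))\Lambda_l$. The rest of the field is $(\tilde W(\sigma\mathbf 1_{S_l}))_i+e_i$, of modulus at most $\Lambda_l/50$.
- If $i\in I_0$, then $\sigma_iY_i^0\ge(1-o(1))\Lambda_0$. The other terms of (21) total at most $\Lambda_0/50+o(|Y_i^0|)$.
- If $i$ is in the core, then $t_i^*$ was not truncated. The field $Y_i(\sigma)$ differs from the bracket in (24) by at most $\rho/200$.

In each case $\sigma_iY_i(\sigma)\ge\lambda_i$. ∎

### 6.4 From candidates to stable configurations

A stability margin creates an energy barrier, as exploited in zero field by Sellke [16]. Here the barrier must be built on the scale $\rho^2=o(n)$.

Let $d=\lfloor L^{-1/5}\rho^2\rfloor$. Let $\mathcal B$ be the set of vectors in $\{0,\pm1\}^n$ supported on a set of the form (25). Since $|S_l|\le\ell_l^3\rho^2$, for large $L$ we have

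$$|\mathcal B|\le\exp(CL^{-1/3}\rho^2\log L)\le e^d,$$

and each member has at most $d$ nonzero entries.

We claim that whp

$$v^TM(v+2v')<\sum_{i:\,v_i\ne0}\lambda_i\tag{26}$$

for every $v'\in\mathcal B$ and every $v\in\{0,\pm1\}^n$ with exactly $d$ nonzero entries and support disjoint from that of $v'$.

By (20), the part $M-\tilde W$ contributes at most $(6\|a\|_2\sqrt d+3Jd)d$. For large $L$ this is below $\rho d/80$, hence below half the right side of (26).

The part $\tilde W$ gives a Gaussian of variance at most $6d^2$. The weights $\lambda_i$ and the family $\mathcal B$ depend only on the layers, so they are independent of $\tilde W$. Chernoff's bound with parameter $d^{-1/2}$ and a union bound show that this part ever reaches the other half with probability at most

$$\frac{e^{4d}}{d!}\Big(2\sum_ie^{-\lambda_i/2\sqrt d}\Big)^d\le\Big[CL^{1/5}\Big(\sum_l\ell_l^3e^{-\ell_l/8}+Le^{-L^{1/10}/80}\Big)\Big]^d .$$

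The bracket is below $1/2$ for large $L$, which proves (26).

Now take a candidate $\sigma$ with exceptional set $B$. Let $\sigma'$ minimize $H$ among the configurations that differ from $\sigma$ in at most $d$ places outside $B$. Write $\sigma'=\sigma-2v-2v'$, with $v'$ supported in $B$ and $v$ supported outside $B$. If $v$ had exactly $d$ nonzero entries, Lemma 2 and (26) would give

$$H(\sigma')-H(\sigma-2v')=2\big[v\cdot Y(\sigma)-v^TM(v+2v')\big]>0,$$

contradicting minimality. So $v$ has fewer than $d$ nonzero entries. Every single flip of $\sigma'$ is then admissible, and $\sigma'$ is stable.

Thus each candidate is within distance $2d$ of a stable configuration. Candidates differ only on the core, which has at most $3L\rho^2$ sites. One stable configuration therefore accounts for at most $\exp(CL^{-1/5}\rho^2\log L)$ candidates. For large $L$, this gives $\log N\ge0.6\rho^2$ with probability at least $1-\varepsilon_L-o(1)$. Letting $L\to\infty$ completes the proof of Theorem 1. ∎

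## 7. The two scenarios revisited

Put $Jn=x\sqrt{n\log n}$ and $b=y\sqrt{n\log n}$, with $x,y\ge0$ fixed. Theorems 1 and 2 give the following phase diagram, each entry holding whp.

| Region | Stable configurations |
|---|---|
| $y<x$ | at least two |
| $x<y<1-x$ | $\log N\asymp n^{1-(x+y)^2}$ |
| $y>\max(x,1-x)$ | exactly one |

In the last region the number of dissidents is $n^{1-(x+y)^2/2+o(1)}$ when $x+y<\sqrt2$, by Theorem 1(iv). When $x+y>\sqrt2$ there are none, since the term $k=0$ of (9) tends to $1$.

### 7.1 Cold war scenario

Bloc coupling and pressure add up as long as pressure dominates. The pressure threshold $\max(x,1-x)$ is smallest at $x=1/2$, where it is half its value without a bloc. A stronger bloc raises the threshold again, because it can hold a second configuration in place against the pressure.

The condition $|G_{ij}|<J$ of statement (a) holds whp once $J\ge3\sqrt{\log n}$. It is not necessary for the flip dynamics to have a unique outcome, and it is not sufficient either. In that range, for any fixed $\delta>0$, the outcome is unique if $b\ge(1+\delta)Jn$ and is not unique if $b\le(1-\delta)Jn$.

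### 7.2 Unique world leader scenario

For $J=0$, Eq. (8) makes statement (b) quantitative. Fragmentation ends at $b\sim\sqrt{n\log n}$, in a window of width of order $n$ in $b^2$. In that window about $\rho_0\sqrt{n/\log n}$ actors are still dissidents. Unanimity requires the larger pressure $\sqrt{2n\log n}$. Contrary to statement (c), a leader can therefore secure a unique stable outcome while many actors remain outside its coalition.

## 8. Conclusion

The boundary between fragmentation and a unique stable outcome has been located for Galam's model with Gaussian propensities. Under a dominant pressure it is controlled by $ne^{-h^2}$. This quantity determines whether uniqueness holds, the limit law at the threshold, and the order of $\log N$ below it.

Several questions remain. The constants $0.6$ and $2$ in (8) do not match, and I have not shown that $\rho^{-2}\log N$ converges. Bounded $h$ and the line $b\sim Jn$ are not covered. Unequal pressures and non-Gaussian propensities also require further work.
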